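\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathbb{K}^h}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bn}{{\bs n}}
\newcommand{\be}{\bs e}
\newcommand{\bp}{\bs p}
\newcommand{\bq}{\bs q}
\newcommand{\bc}{\bs c}
\newcommand{\bh}{\bs h}
\newcommand{\bX}{\bs X}
\newcommand{\bY}{\bs Y}
\newcommand{\bU}{\bs U}
\newcommand{\bF}{\bs F}
\newcommand{\bZ}{\bs Z}
\newcommand{\bM}{\bs M}
\newcommand{\bxi}{\bs\xi}
\newcommand{\bze}{\bs\zeta}
\newcommand{\bnu}{\bs\nu}
\newcommand{\bom}{\bs\omega}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\title{Structure-preserving parametric finite element methods for anisotropic surface diffusion with an arbitrary Lipschitz surface energy}
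\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetrized structure-preserving parametric finite element method (SP-PFEM) of Bao, Jiang and Li is known to be unconditionally energy-stable for $C^2$ surface energies with $\gamma(-\bn)\le3\gamma(\bn)$. We show that this condition is necessary for the scheme itself: if it fails, there is a simple quadrilateral whose energy increases for every sufficiently large stabilizing function. We then remove the condition, for both curves and surfaces, by changing the time discretization. First, if the odd part of $\gamma$ is treated explicitly, the scheme conserves the enclosed volume and dissipates the energy for every positive $C^2$ surface energy, with an explicit stabilizing function. For even $\gamma$ this is the original scheme. Second, we construct a rescaled SP-PFEM for every positive Lipschitz surface energy, including crystalline and nonconvex ones. For every time step it determines a unique new curve or surface, conserves the volume exactly and dissipates the original energy. For $C^2$ surface energies it requires only one linear system per step.
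\end{abstract}

\section{Introduction}

A solid can change its shape by transporting atoms along its boundary. In a crystal, the energy that drives this transport depends on the orientation of the boundary. Let $\Gamma=\Gamma(t)\subset\R^d$ be a closed curve ($d=2$) or surface ($d=3$) with outward unit normal $\bn$, and let $\gamma:\Sp^{d-1}\to(0,\infty)$ be the surface energy. Anisotropic surface diffusion \cite{Mullins,CT} is the law
\begin{equation}\label{flow}
V_n=\Delta_\Gamma\mu
\end{equation}
for the normal velocity, where the chemical potential $\mu$ is the first variation of $W(\Gamma)=\int_\Gamma\gamma(\bn)$. The flow keeps the enclosed volume (the area, if $d=2$) constant and decreases $W$. A scheme that does both for every time step is called structure-preserving.

We extend $\gamma$ to $\R^d$ by $\gamma(t\bn)=t\gamma(\bn)$ for $t\ge0$, and write $\gamma_{\min}=\min_{\Sp^{d-1}}\gamma$. Where $\gamma$ is differentiable, the Cahn--Hoffman vector is $\bxi(\bn)=\nabla\gamma(\bn)$, and $\bxi(\bn)\cdot\bn=\gamma(\bn)$. We consider two classes of positive surface energies. The larger one consists of all Lipschitz $\gamma$. The smaller one is defined by
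\begin{equation}\label{semiconcave}
\gamma\in C^1(\R^d\setminus\{\bs0\}),\qquad \Lambda|\bp|-\gamma(\bp)\ \text{ is convex for some }\Lambda>0 .
\end{equation}
Every $\gamma\in C^2(\R^d\setminus\{\bs0\})$ satisfies \eqref{semiconcave}, with $\Lambda$ any positive upper bound for the eigenvalues of its Hessian on $\Sp^{d-1}$. Three examples are useful to keep in mind:

(i) the $3$-fold energy $\gamma(-\sin\theta,\cos\theta)=1+\beta\cos3\theta$ with $0<\beta<1$, which is smooth but not even;

(ii) the $l^r$-norm with $1<r<2$, which is $C^1$ but violates \eqref{semiconcave};

(iii) crystalline energies such as $\sum_i|n_i|$, which are only Lipschitz.

Energy-stable parametric finite element methods (PFEMs) for \eqref{flow} were developed by Barrett, Garcke and N\"urnberg for isotropic \cite{BGN07} and Riemannian-like \cite{BGN08a,BGN08b} energies. Exact volume conservation was obtained by Jiang and Li \cite{JL} and by Bao and Zhao \cite{BZ}. Bao, Jiang and Li \cite{BJL} introduced the surface energy matrix
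\begin{equation}\label{Z}
\bZ_k(\bn)=\gamma(\bn)I_d-\bn\bxi^T-\bxi\bn^T+k(\bn)\bn\bn^T .
\end{equation}
They proved that the resulting SP-PFEM for curves is structure-preserving for all large stabilizing functions $k$, provided that $\gamma$ is $C^2$ and even. Surfaces were treated in \cite{BL23}. For curves, evenness was weakened in \cite{BL24,ZLY,LYZ,BLYZ}, and the best known condition, due to Li, Ying and Zhang \cite{LYZ}, is
\begin{equation}\label{three}
\gamma(-\bn)\le3\gamma(\bn),\qquad\forall\bn\in\Sp^1 .
\end{equation}
In example (i) this means $\beta\le\frac12$. For surfaces the best known condition is $\gamma(-\bn)<2\gamma(\bn)$, due to Bao and Li \cite{BL25}. Condition \eqref{three} is known to be necessary for the elementwise inequality used in these proofs \cite{BL25,LYZ}. That does not decide whether a solution of the scheme can actually gain energy.

Recently Jiang, Su and Zhang \cite{JSZ} treated every positive $C^2$ energy for a different equation, the anisotropic curve shortening flow and its area-preserving version. They minimize a convex majorant of the energy, which is in general a nonlinear problem. For \eqref{flow}, we know of no structure-preserving PFEM that covers all smooth energies, or nonsmooth ones; a scheme for general $\gamma$ is asked for in \cite[Section 1]{BJL}. Moreover, the structure-preserving schemes known to us, including \cite{GJSZ,ZAF,BLW}, are nonlinear even for $\gamma\equiv1$, and unique solvability is pointed out as a difficulty in \cite{BLYZ}.

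The aim of this paper is to remove these restrictions. We prove three results.
\begin{itemize}
\item If the odd part of $\gamma$ is treated explicitly, the main theorem of \cite{BJL} holds for $d=2,3$ under \eqref{semiconcave} alone, with no relation between $\gamma(\bn)$ and $\gamma(-\bn)$ (Theorem \ref{thm:split}).
\item For every positive Lipschitz $\gamma$ and $d=2,3$ there is a structure-preserving scheme whose update exists and is unique for every time step. Under \eqref{semiconcave}, a step consists of one linear system and a dilation (Theorem \ref{thm:resc}).
\item For $C^2$ energies, the unmodified scheme of \cite{BJL} is unconditionally energy-stable for all large $k$ if and only if \eqref{three} holds (Theorem \ref{thm:sharp}). The new part is ``only if''.
\end{itemize}
Several of our tools are borrowed. The averaged normal is from \cite{BZ}, and the reduction to a local energy estimate is from \cite{BL24,BL25}. Convex majorants are used as in \cite{JSZ}. Stabilization by the Laplacian of the increment is classical; see \cite{DDE} for graphs. Restoring the volume by a dilation is a familiar device in mesh smoothing \cite{DMSB}. What we add to it is an isoperimetric estimate, which shows that a mesh-independent stabilization pays for the energy added by the dilation.

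Section 2 introduces the splitting and the convex majorants. Section 3 presents the schemes and states the main results. Section 4 proves energy dissipation for the split scheme, and Section 5 treats solvability and the rescaled scheme. Section 6 contains the counterexample, and Section 7 concludes.

\section{A split variational formulation and its properties}

\subsection{The surface energy matrix of the even part}
Let $J$ be the counterclockwise rotation of $\R^2$ by $\pi/2$. For a $d\times(d-1)$ matrix $H$ with columns $\bh_i$, put
\[
\cN(H)=J\bh_1\quad(d=2),\qquad \cN(H)=\bh_1\times\bh_2\quad(d=3),
\]
so that $\bp\cdot\cN(H)=\det(H,\bp)$. Given $\bn\in\Sp^{d-1}$, let $E=(\be_1,\dots,\be_{d-1})$ be an orthonormal frame with $\cN(E)=\bn$, and define
\[
\cL(H)=\sum_{i=1}^{d-1}\big[(\bh_i\cdot\be_i)\,\bn-(\bh_i\cdot\bn)\,\be_i\big].
\]
We write $H:H'$ and $|H|$ for the Frobenius product and norm.

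The even part of $\gamma$ and its Cahn--Hoffman vector are
\[
\gamma_e(\bn)=\tfrac12\big(\gamma(\bn)+\gamma(-\bn)\big),\qquad
\bxi_e(\bn)=\tfrac12\big(\bxi(\bn)-\bxi(-\bn)\big).
\]
We denote the matrix \eqref{Z} of the even part by
\begin{equation}\label{M}
\bM_k(\bn)=\gamma_e(\bn)I_d-\bn\bxi_e^T-\bxi_e\bn^T+k(\bn)\bn\bn^T ,
\end{equation}
and we set $\bze=\bxi_e/\gamma_e$. Note that $\bze\cdot\bn=1$.

\begin{lemma}[algebraic identities]
For every $H$,
\begin{align}
\cN(E+H)&=\bn+\cL(H)+(d-2)\,\cN(H),\label{expand}\\
\bZ_k(\bn)E:H&=\bxi\cdot\cL(H),\label{firstvar}\\
\bM_k(\bn)H:H&=\gamma_e\sum_i|\bh_i-(\bh_i\cdot\bn)\bze|^2+\big(k-\gamma_e|\bze|^2\big)\sum_i(\bh_i\cdot\bn)^2 .\label{square}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{expand}, expand each $\bh_i$ in the basis $(E,\bn)$ and use multilinearity. Identity \eqref{firstvar} follows from $\bZ_k\be_i=\gamma\be_i-(\bxi\cdot\be_i)\bn$. For \eqref{square}, complete the square in
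$\bh^T\bM_k\bh=\gamma_e\big(|\bh|^2-2(\bh\cdot\bn)(\bh\cdot\bze)\big)+k(\bh\cdot\bn)^2$.
\end{proof}

\subsection{The variational formulation}
For a function $\bY$ on $\Gamma$, let $\nabla\bY=(\partial_{\be_1}\bY,\dots,\partial_{\be_{d-1}}\bY)$ be the matrix of its derivatives in a tangent frame $E$ as above. Thus $\nabla=\partial_s$ for curves, and the position vector satisfies $\nabla\bX=E$. None of the equations below depends on the frame.

The energy of the deformed hypersurface $\bX+\bom$ is $\int_\Gamma\gamma(\cN(E+\nabla\bom))$. By \eqref{expand}, its first variation is $\int_\Gamma\bxi\cdot\cL(\nabla\bom)$. Hence the weak form of \eqref{flow} is
\begin{subequations}\label{weak}
\begin{align}
(\bn\cdot\partial_t\bX,\varphi)_\Gamma+(\nabla\mu,\nabla\varphi)_\Gamma&=0,&&\forall\varphi\in H^1(\Gamma),\\
(\mu\bn,\bom)_\Gamma-(\bxi,\cL(\nabla\bom))_\Gamma&=0,&&\forall\bom\in[H^1(\Gamma)]^d .
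\end{align}
\end{subequations}
By \eqref{firstvar}, this is the formulation of \cite{BJL,BL23}, and the last term splits as
\begin{equation}\label{splitting}
(\bxi,\cL(\nabla\bom))_\Gamma=(\bM_k\nabla\bX,\nabla\bom)_\Gamma+((\bZ_k-\bM_k)\nabla\bX,\nabla\bom)_\Gamma .
\end{equation}
The matrix $\bZ_k-\bM_k$ depends only on the odd part of $\gamma$. If $\gamma$ is merely Lipschitz, we read \eqref{weak} with $\bxi\in\partial\gamma(\bn)$, where $\partial$ is Clarke's generalized gradient \cite{Clarke}. For a convex function this is the usual subdifferential.

\subsection{Convex majorants}
A \emph{convex majorant} of $\gamma$ at $\bn\in\Sp^{d-1}$ is a convex function $\Phi_\bn:\R^d\to\R$ such that
\begin{equation}\label{majorant}
\Phi_\bn\ge\gamma\ \text{ on }\R^d,\qquad\Phi_\bn(\bn)=\gamma(\bn),\qquad\partial\Phi_\bn(\bn)\subset\partial\gamma(\bn).
\end{equation}
The last requirement ensures that $\Phi_\bn$ produces the correct Cahn--Hoffman vectors at $\bn$.

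\begin{lemma}[existence of convex majorants]\label{lem:major}
Every Lipschitz $\gamma$ has a convex majorant at every $\bn$. If $\gamma$ is convex, one can take $\Phi_\bn=\gamma$. Under \eqref{semiconcave}, one can take
\begin{equation}\label{quad}
\Phi_\bn(\bq)=\bxi(\bn)\cdot\bq+\tfrac\Lambda2|\bq-\bn|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The convex case is clear. Under \eqref{semiconcave}, the convex homogeneous function $\Lambda|\bp|-\gamma(\bp)$ lies above its tangent plane at $\bn$, that is,
\begin{equation}\label{tangent}
\gamma(\bq)\le\bxi(\bn)\cdot\bq+\Lambda(|\bq|-\bn\cdot\bq),\qquad\forall\bq\in\R^d,\ \bn\in\Sp^{d-1}.
\end{equation}
Since $|\bq|-\bn\cdot\bq\le\frac12|\bq-\bn|^2$, the function \eqref{quad} satisfies \eqref{majorant}. The general case is proved in Appendix A.
\end{proof}

\section{PFEM discretizations and their properties}

\subsection{Discretization in space}
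Fix a connected, closed, oriented simplicial manifold of dimension $d-1$. Let $\K$ be the space of continuous piecewise linear functions on it. A map $\bX^m\in[\K]^d$ describes a polygon or a triangulated surface $\Gamma^m$. We call $\bX^m$ \emph{regular} if every element $\sigma$ of $\Gamma^m$ has measure $|\sigma|>0$ and the signed enclosed volume is positive. Self-intersections are allowed.

For regular $\bX^m$, the normal $\bn^m$ and the operators $\nabla$ and $\cL$ are defined elementwise on $\Gamma^m$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Gamma^m)$. The mass-lumped product $(\cdot,\cdot)^h$ uses the vertex quadrature rule on each element, so it is exact for piecewise linear integrands.

The energy and the signed volume of any $\bY\in[\K]^d$ are
\begin{equation}\label{WV}
W(\bY)=\int_{\Gamma^m}\gamma(\cN(\nabla\bY)),\qquad V(\bY)=\frac1d\int_{\Gamma^m}\bY\cdot\cN(\nabla\bY).
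\end{equation}
They do not depend on the reference $\Gamma^m$. The volume is a homogeneous polynomial of degree $d$ in the nodal values, and it obeys the standard rules
\begin{equation}\label{Vrules}
V(B\bY+\bc)=\det(B)\,V(\bY),\qquad V'(\bY)\bom=(\cN(\nabla\bY),\bom)
\end{equation}
for $B\in\R^{d\times d}$, $\bc\in\R^d$ and $\bom\in[\K]^d$; cf.\ \cite{BZ}. We abbreviate $W^m=W(\bX^m)$, $V^m=V(\bX^m)$ and $S^m=\sum_\sigma|\sigma|$. Taking $B=I_d+t\bc\bc^T$ in \eqref{Vrules} and differentiating at $t=0$ gives
\begin{equation}\label{span}
(\bc\cdot\bn^m,\bc\cdot\bX^m)=|\bc|^2V^m .
\end{equation}
Finally, the isoperimetric ratio of $\Gamma^m$ is
\[
Q^m=\frac{c_d\,(S^m)^{d/(d-1)}}{V^m},\qquad c_2=\frac1{4\pi},\quad c_3=\frac1{6\sqrt\pi}.
\]

\subsection{A split SP-PFEM}
Let $\tau>0$ be the time step. We take the first term on the right of \eqref{splitting} implicitly and the second explicitly. Given a regular $\bX^m$, find $\bX^{m+1}=\bX^m+\bU\in[\K]^d$ and $\mu^{m+1}\in\K$ such that, for all $\varphi\in\K$ and $\bom\in[\K]^d$,
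\begin{subequations}\label{split}
\begin{align}
&\tfrac1\tau(\bU\cdot\bn^{m+\frac12},\varphi)^h+(\nabla\mu^{m+1},\nabla\varphi)=0,\label{split1}\\
&(\mu^{m+1}\bn^{m+\frac12},\bom)^h=\big(\bZ_k(\bn^m)\nabla\bX^m+\bM_k(\bn^m)\nabla\bU+\lambda\nabla\bU,\nabla\bom\big).\label{split2}
\end{align}
\end{subequations}
Here
\begin{equation}\label{nhalf}
\bn^{m+\frac12}=\int_0^1\cN(\nabla\bX^m+t\nabla\bU)\,dt
\end{equation}
is the averaged normal of \cite{BZ}. The constant $\lambda\ge0$ is used only to prove that a solution exists; the basic choice is $\lambda=0$.

The symmetrized SP-PFEM of \cite{BJL} consists of \eqref{split1} and
\begin{equation}\label{BJL}
(\mu^{m+1}\bn^{m+\frac12},\bom)^h=\big(\bZ_k(\bn^m)\nabla\bX^{m+1},\nabla\bom\big).
\end{equation}
If $\gamma$ is even and $\lambda=0$, the two schemes coincide.

\subsection{A rescaled SP-PFEM}
Let $\gamma$ be Lipschitz, and choose convex majorants $\Phi_\bn$ and a constant $\lambda>0$. Given a regular $\bX^m$, find $\bU\in[\K]^d$, $\mu^{m+1}\in\K$ and a piecewise constant $\bxi^{m+1}$ such that, for all $\varphi\in\K$ and $\bom\in[\K]^d$,
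\begin{subequations}\label{resc}
\begin{align}
&\tfrac1\tau(\bU\cdot\bn^m,\varphi)^h+(\nabla\mu^{m+1},\nabla\varphi)=0,\label{resc1}\\
&(\mu^{m+1}\bn^m,\bom)^h=(\bxi^{m+1},\cL(\nabla\bom))+\lambda(\nabla\bU,\nabla\bom),\label{resc2}\\
&\bxi^{m+1}\in\partial\Phi_{\bn^m}\big(\bn^m+\cL(\nabla\bU)\big).\label{resc3}
\end{align}
\end{subequations}
Then set $\widetilde\bX=\bX^m+\bU$, let $\bar{\bs x}$ be the mean of $\widetilde\bX$ over $\Gamma^m$, and define
\begin{equation}\label{dilate}
\bX^{m+1}=\bar{\bs x}+\rho\,(\widetilde\bX-\bar{\bs x}),\qquad\rho=\big(V^m/V(\widetilde\bX)\big)^{1/d}.
\end{equation}
For the majorant \eqref{quad}, relation \eqref{resc3} reads $\bxi^{m+1}=\bxi(\bn^m)+\Lambda\cL(\nabla\bU)$, so \eqref{resc} is a \emph{linear} system.

We call $\bX^m$ a \emph{discrete equilibrium} if $(\mu\bn^m,\bom)^h=(\bxi,\cL(\nabla\bom))$ for all $\bom\in[\K]^d$, with a constant $\mu$ and a piecewise constant $\bxi\in\partial\gamma(\bn^m)$.

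\begin{remark}
For smooth $\gamma$, both schemes discretize in time the spatial semi-discretization used in \cite{BJL,BL23}. Indeed, fix the mesh, $k$ and $\lambda$, use \eqref{quad}, and let $(\bX^h,\mu^h)$ be a regular semi-discrete solution that is $C^2$ in time. Inserting $\bX^m=\bX^h(t)$, $\bU=\tau\partial_t\bX^h(t)$ and $\mu^{m+1}=\mu^h(t)$ leaves residuals $O(\tau)$ in \eqref{split} and \eqref{resc}. Since $V'(\bX^m)\bU=0$, the dilation factor is $\rho=1+O(\tau^2)$.
\end{remark}

\subsection{Main results}
Under \eqref{semiconcave}, let the minimal stabilizing function $k_0(\bn)$ be the least value of $k(\bn)$ for which the local energy estimate
\begin{equation}\label{local}
\gamma(\cN(E+H))\le\gamma(\bn)+\bxi\cdot\cL(H)+\bM_k(\bn)H:H,\qquad\forall H\in\R^{d\times(d-1)},
\end{equation}
holds. We show in Theorem \ref{thm:k0} that $k_0$ exists and is at most
\begin{equation}\label{k1}
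k_1(\bn):=\gamma_e|\bze|^2+3\Lambda|\bze|+\frac{(3\Lambda+|\bxi||\bze|)^2}{2\min\{\gamma(\bn),\gamma(-\bn)\}} .
\end{equation}

\begin{theorem}[structure preservation without symmetry]\label{thm:split}
Let $d\in\{2,3\}$, let $\gamma>0$ satisfy \eqref{semiconcave}, and let $k\ge k_0$, for instance $k=k_1$. Let $\bX^m$ be regular and $\tau>0$.

(i) For every $\lambda\ge0$, every solution of the split SP-PFEM \eqref{split} satisfies
\begin{equation}\label{structure}
V^{m+1}=V^m,\qquad W^{m+1}+\tau\|\nabla\mu^{m+1}\|^2\le W^m .
\end{equation}

(ii) If $\lambda\ge16(Q^m)^2W^m/S^m$, then a solution exists.
\end{theorem}

For the rescaled scheme, let $L$ be a Lipschitz constant of $\gamma$ on $\R^d$ and put
\begin{equation}\label{lamstar}
\lambda_*^m=\frac{d-2}2L+(d-1)\frac{Q^mW^m}{S^m}.
\end{equation}
For curves this is simply $\lambda_*^m=S^mW^m/(4\pi V^m)$.

\begin{theorem}[unique solvability and structure preservation]\label{thm:resc}
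Let $d\in\{2,3\}$, and let $\gamma$ be any positive Lipschitz surface energy. Let $\bX^m$ be regular, $\tau>0$ and $\lambda>\lambda_*^m$.

(i) The system \eqref{resc} has a solution. The functions $\bU$ and $\nabla\mu^{m+1}$ are unique, and $V(\widetilde\bX)>0$. Hence \eqref{dilate} defines a unique $\bX^{m+1}$. If the majorants are differentiable, then $\bxi^{m+1}$ and $\mu^{m+1}$ are unique too.

(ii) The relations \eqref{structure} hold. Moreover $W^{m+1}<W^m$, unless $\bX^{m+1}=\bX^m$ and $\bX^m$ is a discrete equilibrium.

(iii) $\bX^{m+1}$ is regular if $\lambda$ is large enough. For the linear scheme given by \eqref{quad}, it is regular for all but finitely many $\lambda>\lambda_*^m$.
\end{theorem}

By (iii), $\lambda$ can be chosen at each step so that the computation continues for all $m$. Since $S^m\le W^m/\gamma_{\min}$, it follows from \eqref{structure} that
\[
\lambda_*^m\le\frac{d-2}2L+(d-1)\,c_d\Big(\frac{W^0}{\gamma_{\min}}\Big)^{1/(d-1)}\frac{W^0}{V^0},\qquad\forall m\ge0 .
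\]
This bound does not depend on $\tau$ or on the size or quality of the mesh. For the linear scheme, all the values of $\lambda$ can therefore be taken from any fixed interval above it.

The last result shows that some modification of \eqref{BJL} is needed.

\begin{theorem}[exact range of the symmetrized SP-PFEM]\label{thm:sharp}
Let $d=2$, let $\gamma\in C^1(\R^2\setminus\{\bs0\})$ be positive, and suppose that $\gamma(-\bn_0)>3\gamma(\bn_0)$ for some $\bn_0\in\Sp^1$. For every $\tau>0$ there are a simple regular quadrilateral $\bX^0$ and a constant $K$ such that, for every stabilizing function $k\ge K$, the scheme \eqref{split1}, \eqref{BJL} has a solution with $\bX^1$ regular and
\[
W^1>W^0 .
\]
Consequently, for positive $\gamma\in C^2(\R^2\setminus\{\bs0\})$, condition \eqref{three} holds if and only if there is a function $k_*:\Sp^1\to\R$ such that this scheme is unconditionally energy-stable for all $k\ge k_*$.
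\end{theorem}

\section{Energy dissipation of the split SP-PFEM}

\subsection{Choice of the stabilizing function}
The stabilizing function only controls the normal components of $H$. For purely tangential $H$, which may reverse an element, the proof below needs the coefficient $\frac12\max\{\gamma(\bn),\gamma(-\bn)\}$ in front of $|H|^2$. The tangential coefficient of $\bZ_k$ is $\gamma(\bn)$, which can be too small. That of $\bM_k$ is $\gamma_e(\bn)$, which is always large enough.

\begin{theorem}[existence of the stabilizing function]\label{thm:k0}
Assume \eqref{semiconcave}. Then $k_0$ is well defined and $\gamma_e|\bze|^2<k_0\le k_1$. For every $k\ge k_0$, the estimate \eqref{local} holds and $\bM_k$ is symmetric positive definite.
\end{theorem}
\begin{proof}
Fix $\bn$ and $H$. Put $\bq=\cN(E+H)$ and $\delta=\min\{\gamma(\bn),\gamma(-\bn)\}$, and write $t_-=\max\{-t,0\}$. Apply \eqref{tangent} at whichever of $\pm\bn$ has a nonnegative inner product with $\bq$. Since $\bxi(-\bn)=\bxi-2\gamma_e\bze$, in both cases
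\[
\gamma(\bq)\le\bxi\cdot\bq+2\gamma_e(\bze\cdot\bq)_-+\Lambda(|\bq|-|\bn\cdot\bq|).
\]
By \eqref{expand}, this gives
\begin{equation}\label{R12}
\gamma(\bq)-\gamma(\bn)-\bxi\cdot\cL(H)\le R_1+\Lambda R_2,
\end{equation}
where
\[
R_1=(d-2)\,\bxi\cdot\cN(H)+2\gamma_e(\bze\cdot\bq)_-,\qquad R_2=|\bq|-|\bn\cdot\bq| .
\]

Write $\bh_i=\bs u_i+b_i\bze$ with $b_i=\bh_i\cdot\bn$, so that $\bs u_i\perp\bn$. Let $b=(b_i)$, and let $u$ be the square matrix with entries $u_{ji}=\be_j\cdot\bs u_i$. Set $\bs f_i=\be_i+\bs u_i$. Then
\begin{equation}\label{det}
\bze\cdot\bq=\det(\bs f_1+b_1\bze,\dots,\bs f_{d-1}+b_{d-1}\bze,\bze)=\det(I_{d-1}+u).
\end{equation}

\emph{Step 1: estimate of $R_1$.} We claim that
\begin{equation}\label{R1}
R_1\le\big(\gamma_e-\tfrac\delta2\big)|u|^2+|\bxi||\bze||u||b| .
\end{equation}
Note that $\gamma_e-\frac\delta2=\frac12\max\{\gamma(\bn),\gamma(-\bn)\}$. If $d=2$, then $(1+u)_-\le u^2/4$, so $R_1\le\gamma_eu^2/2$ and \eqref{R1} follows. If $d=3$, put
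\[
a_1=\tfrac14\big[(u_{11}+u_{22})^2+(u_{12}-u_{21})^2\big],\qquad
a_2=\tfrac14\big[(u_{11}-u_{22})^2+(u_{12}+u_{21})^2\big].
\]
Then $\det u=a_1-a_2$ and $|u|^2=2(a_1+a_2)$. Replacing $u$ by $I_2+u$ does not change $a_2$, so $\det(I_2+u)\ge-a_2$. Also
\[
\cN(H)=(\det u)\,\bn+(b_2\bs u_1-b_1\bs u_2)\times\bze .
\]
Together with \eqref{det}, these facts give
\[
R_1\le\gamma(\bn)(a_1-a_2)+2\gamma_ea_2+|\bxi||\bze||u||b|
=\gamma(\bn)a_1+\gamma(-\bn)a_2+|\bxi||\bze||u||b|,
\]
which proves \eqref{R1}.

\emph{Step 2: estimate of $R_2$.} We claim that
\begin{equation}\label{R2}
R_2\le3|u||b|+3|\bze||b|^2 .
\end{equation}
Let $\bs w=\bq-(\bn\cdot\bq)\bn$. Then $R_2\le|\bs w|$ and $R_2|\bq|\le|\bs w|^2$. If $d=2$, then $|\bs w|=|b|$. If $d=3$, then
\[
\bq=\bs f_1\times\bs f_2+(b_2\bs f_1-b_1\bs f_2)\times\bze,\qquad\bs w=(b_2\bs f_1-b_1\bs f_2)\times\bn ,
\]
because $\bs f_1$, $\bs f_2$ and $\bze-\bn$ are orthogonal to $\bn$. In this case $|\bs w|\le s_1|b|$, where $s_1\ge s_2$ are the singular values of $I_2+u$.

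If $|u|\ge\frac12$, then in both dimensions $R_2\le(1+|u|)|b|\le3|u||b|$. If $|u|<\frac12$, then \eqref{det} gives $|\bq|\ge\det(I_{d-1}+u)/|\bze|>0$. Hence $R_2\le2|\bze||b|^2$ for $d=2$, and $R_2\le(s_1/s_2)|\bze||b|^2\le3|\bze||b|^2$ for $d=3$. This proves \eqref{R2}.

\emph{Step 3: conclusion.} By \eqref{R1}, \eqref{R2}, Young's inequality and \eqref{square},
\begin{align*}
R_1+\Lambda R_2&\le\big(\gamma_e-\tfrac\delta2\big)|u|^2+(3\Lambda+|\bxi||\bze|)|u||b|+3\Lambda|\bze||b|^2\\
&\le\gamma_e|u|^2+\big(k_1-\gamma_e|\bze|^2\big)|b|^2=\bM_{k_1}H:H .
\end{align*}
In view of \eqref{R12}, the estimate \eqref{local} holds for $k=k_1$.

Now let $k$ be any value for which \eqref{local} holds. Take $\bh_1=\pm t\bze$, and $\bh_2=\bs0$ if $d=3$. Then $|\bq|\ge|t|$, and averaging over the two signs gives
\[
\gamma_{\min}|t|\le\gamma(\bn)+\big(k-\gamma_e|\bze|^2\big)t^2,\qquad\forall t\in\R .
\]
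Thus $k>\gamma_e|\bze|^2$, and $\bM_k$ is positive definite by \eqref{square}. The set of such $k$ is closed, and it contains with each value all larger ones. It therefore equals $[k_0,\infty)$ with $\gamma_e|\bze|^2<k_0\le k_1$.
\end{proof}

\begin{remark}
For $d=2$, write $\be_1+\bh_1=t\hat\be$ with $t\ge0$ and $|\hat\be|=1$, and let $\hat\bn=J\hat\be$. Then \eqref{local} reads
\[
t^2\,\hat\be^T\bM_k(\bn)\hat\be-t\big(\gamma(\hat\bn)-\bxi(-\bn)\cdot\hat\bn\big)+\gamma_e(\bn)\ge0 .
\]
Suppose that $\gamma$ is even and that $k$ satisfies the condition $\gamma(\hat\bn)^2\le\gamma(\bn)\,\hat\be^T\bZ_k\hat\be$ of \cite{BJL} for all $\hat\be$. The Cauchy--Schwarz inequality gives the same bound for $(\bxi\cdot\hat\bn)^2=(\hat\be^T\bZ_k\be_1)^2$, so the discriminant is nonpositive. Hence our $k_0$ is at most the one in \cite{BJL}, and Theorem \ref{thm:split} contains the main theorem of that paper.
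\end{remark}

\begin{remark}
For $C^1$ energies, \eqref{semiconcave} is also necessary for \eqref{local} to hold with a bounded $k$. Indeed, let $E+H$ be the image of $E$ under the plane rotation that takes $\bn$ to $\hat\bn$. Then $H$ has rank at most one and $|H|^2=2(1-\bn\cdot\hat\bn)$, so \eqref{local} yields \eqref{tangent} for some $\Lambda$. This makes $\Lambda|\bp|-\gamma(\bp)$ a supremum of linear functions. For this reason we treat examples (ii) and (iii) by convex majorants.
\end{remark}

\subsection{Volume conservation and energy dissipation}
\begin{proof}[Proof of Theorem \ref{thm:split}(i)]
By \eqref{Vrules}, \eqref{nhalf}, and \eqref{split1} with $\varphi=1$,
\[
V^{m+1}-V^m=\int_0^1V'(\bX^m+t\bU)\bU\,dt=(\bU\cdot\bn^{m+\frac12},1)^h=0 .
\]
Next take $\varphi=\mu^{m+1}$ and $\bom=\bU$ in \eqref{split}. By \eqref{firstvar},
\[
(\bxi(\bn^m),\cL(\nabla\bU))+(\bM_k(\bn^m)\nabla\bU,\nabla\bU)+\lambda\|\nabla\bU\|^2=-\tau\|\nabla\mu^{m+1}\|^2 .
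\]
Integrating \eqref{local} with $H=\nabla\bU$ over $\Gamma^m$, we obtain
\begin{equation}\label{splitenergy}
W(\bX^m+\bU)+\lambda\|\nabla\bU\|^2+\tau\|\nabla\mu^{m+1}\|^2\le W^m ,
\end{equation}
which implies \eqref{structure}.
\end{proof}

\section{Solvability and the rescaled SP-PFEM}

In this section we drop the index $m$ from $\bX^m$, $\bn^m$, $S^m$ and $Q^m$, and we write $\mu=\mu^{m+1}$.

\subsection{An isoperimetric estimate}
The expression
\[
[\bY]=\frac{\|\nabla\bY\|}{\sqrt{(d-1)S}}
\]
is a Hilbert norm on $[\K]^d$ modulo constants, and $[\bX]=1$. By \eqref{Vrules}, $V$ is a homogeneous polynomial on this quotient. Let $T$ be the symmetric $d$-linear form with $V(\bY)=T(\bY,\dots,\bY)$. The next bound is of a type familiar from the theory of surfaces of constant mean curvature \cite{Wente}.

\begin{lemma}[bound for the volume form]\label{lem:iso}
We have $Q\ge1$ and
\[
|T(\bY_1,\dots,\bY_d)|\le QV^m[\bY_1]\cdots[\bY_d],\qquad\forall\,\bY_1,\dots,\bY_d\in[\K]^d .
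\]
\end{lemma}
\begin{proof}
Let $\chi$ be the winding number of the closed curve or surface $\bY$. It is an integer-valued function of bounded variation on $\R^d$ with compact support. It satisfies $\int\chi=V(\bY)$ and $|D\chi|(\R^d)\le\int_{\Gamma^m}|\cN(\nabla\bY)|$. The sharp Sobolev inequality \cite{FF} states that
\[
\int_{\R^d}|\chi|^{d/(d-1)}\le c_d\,|D\chi|(\R^d)^{d/(d-1)} .
\]
Moreover $\int_{\Gamma^m}|\cN(\nabla\bY)|\le S[\bY]^{d-1}$. This follows from the Cauchy--Schwarz inequality if $d=2$, and from $|\cN(H)|\le\frac12|H|^2$ if $d=3$. Since $|\chi|\le|\chi|^{d/(d-1)}$, we obtain
\[
|V(\bY)|\le c_dS^{d/(d-1)}[\bY]^d=QV^m[\bY]^d .
\]
The choice $\bY=\bX$ gives $Q\ge1$. By Banach's theorem \cite{Banach}, the norm of a symmetric multilinear form on a real Hilbert space equals the supremum of $|T(\bY,\dots,\bY)|$ over unit vectors $\bY$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:resc}}

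\emph{Step 1: solvability of \eqref{resc} for every $\lambda>0$.}
Let $\mathbb V=\{\bom\in[\K]^d:(\bn,\bom)=0\}$. Since $(\bn,\bX)=dV^m\neq0$, we have $[\K]^d=\mathbb V\oplus\R\bX$. For $\bom\in\mathbb V$, let $G\bom\in\K$ be the unique function of mean zero with
\[
(\nabla G\bom,\nabla\varphi)=(\bom\cdot\bn,\varphi)^h,\qquad\forall\varphi\in\K .
\]
Equation \eqref{resc1} says exactly that $\bU\in\mathbb V$ and $\mu=\bar\mu-G\bU/\tau$ for a constant $\bar\mu$. For $\bom\in\mathbb V$, equation \eqref{resc2} then becomes
\[
(\bxi^{m+1},\cL(\nabla\bom))+\lambda(\nabla\bU,\nabla\bom)+\tfrac1\tau(\nabla G\bU,\nabla G\bom)=0 .
\]
We apply the sum and chain rules for subdifferentials of finite convex functions \cite[Theorems 23.8 and 23.9]{Rock}. They show that this identity holds for some $\bxi^{m+1}$ satisfying \eqref{resc3} if and only if $\bU$ minimizes
\[
\mathcal J(\bU)=\int_{\Gamma^m}\Phi_\bn\big(\bn+\cL(\nabla\bU)\big)+\frac\lambda2\|\nabla\bU\|^2+\frac1{2\tau}\|\nabla G\bU\|^2
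\]
over $\mathbb V$.

The first term of $\mathcal J$ is convex and nonnegative. The other two form a positive definite quadratic form. Indeed, if they vanish, then $\bU$ is a constant $\bc$ and $(\bc\cdot\bn,\varphi)^h=0$ for all $\varphi$, so that $\bc=\bs0$ by \eqref{span}. Hence $\mathcal J$ has exactly one minimizer. The remaining equation, \eqref{resc2} with $\bom=\bX$, determines $\bar\mu$ from $\bU$ and $\bxi^{m+1}$. This proves all of (i) except $V(\widetilde\bX)>0$.

\emph{Step 2: the energy before the dilation.}
On each element let $H=\nabla\bU$. By \eqref{expand}, \eqref{majorant} and the subgradient inequality for \eqref{resc3},
\begin{align*}
\gamma(\cN(E+H))&\le\Phi_\bn(\bn+\cL(H))+\tfrac{d-2}2L|H|^2\\
&\le\gamma(\bn)+\bxi^{m+1}\cdot\cL(H)+\tfrac{d-2}2L|H|^2 .
\end{align*}
Integrate this over $\Gamma^m$, and take $\varphi=\mu$ and $\bom=\bU$ in \eqref{resc}. With
\[
\lambda'=\lambda-\tfrac{d-2}2L,\qquad x=\frac{\lambda'\|\nabla\bU\|^2}{W^m},\qquad D=\tau\|\nabla\mu\|^2,
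\]
we find
\begin{equation}\label{before}
0\le W(\widetilde\bX)\le(1-x)W^m-D .
\end{equation}
In particular $0\le x\le1$.

\emph{Step 3: the volume before the dilation.}
Let $r=[\bU]$. Since $\lambda>\lambda_*^m$, we have $x\ge(d-1)^2Qr^2$, with strict inequality if $r>0$. In particular $r\le1$. The linear term in the expansion of $V(\bX+\bU)$ vanishes because $\bU\in\mathbb V$. Therefore
\[
V(\widetilde\bX)-V^m=\begin{cases}T(\bU,\bU),&d=2,\\3T(\bX,\bU,\bU)+T(\bU,\bU,\bU),&d=3.\end{cases}
\]
Lemma \ref{lem:iso} gives, in both cases,
\begin{equation}\label{defect}
\Big|\frac{V(\widetilde\bX)}{V^m}-1\Big|\le(d-1)^2Qr^2\le x .
\end{equation}
The middle term is less than $1$, so $V(\widetilde\bX)>0$. This completes (i). By \eqref{WV}, $\cN(\nabla\widetilde\bX)$ does not vanish identically. Thus $W(\widetilde\bX)>0$, and $x<1$ by \eqref{before}.

\emph{Step 4: the dilation.}
Clearly $V^{m+1}=\rho^dV(\widetilde\bX)=V^m$. By \eqref{before} and \eqref{defect},
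\[
W^{m+1}=\rho^{d-1}W(\widetilde\bX)\le\frac{(1-x)W^m-D}{(1-x)^{(d-1)/d}}\le(1-x)^{1/d}\,W^m-D .
\]
This proves \eqref{structure}. If $W^{m+1}=W^m$, then $x=D=0$. So $\mu$ is constant, and $\bU=\bs0$ by the definiteness shown in Step 1. Then $\bX^{m+1}=\bX$ and $\bxi^{m+1}\in\partial\Phi_\bn(\bn)\subset\partial\gamma(\bn)$, and $\bX$ is a discrete equilibrium by \eqref{resc2}. This proves (ii).

\emph{Step 5: regularity.}
If $\lambda'>W^m/\min_\sigma|\sigma|$, then $x\le1$ forces $|\nabla\bU|<1$ on every element. Hence $E+\nabla\bU$ has full rank, and $\bX^{m+1}$ is regular.

For the linear scheme, the matrix of \eqref{resc} depends affinely on $\lambda$ and is invertible for all $\lambda>0$ by Step 1. On each element, $|\cN(E+\nabla\bU)|^2$ is therefore a rational function of $\lambda$. It is nonzero for large $\lambda$, so it has finitely many zeros. This proves (iii). \qed

\subsection{Proof of Theorem \ref{thm:split}(ii)}
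Let $\mathbb B$ be the ball $\{[\bY]\le1/(4Q)\}$ in $[\K]^d$ modulo constants. For $\bY\in\mathbb B$, consider the linear system obtained from \eqref{split} by replacing $\bn^{m+1/2}$ with
\[
\bnu=\int_0^1\cN(\nabla\bX+t\nabla\bY)\,dt .
\]
Let $r=[\bY]\le\frac14$ and $\bc\in\R^d$. By \eqref{Vrules},
\[
(\bc\cdot\bnu,\bc\cdot\bX)=d\int_0^1T(\bX+t\bY,\dots,\bX+t\bY,\bc\bc^T\bX)\,dt .
\]
Using \eqref{span}, Lemma \ref{lem:iso} and $[\bc\bc^T\bX]\le|\bc|^2$, we get
\begin{align}
(\bc\cdot\bnu,\bc\cdot\bX)&\ge|\bc|^2V^m\Big(1-dQ\int_0^1\big((1+tr)^{d-1}-1\big)\,dt\Big)\notag\\
&\ge|\bc|^2V^m\big(1-Q(3r+r^2)\big)\ge\tfrac3{16}|\bc|^2V^m .\label{span2}
\end{align}

Let $(\bU,\mu)$ solve the homogeneous linear system. Testing with $\varphi=\mu$ and $\bom=\bU$ shows that $\bU$ and $\mu$ are constant. By \eqref{span2}, the choice $\varphi=\bU\cdot\bX$ gives $\bU=\bs0$, and then $\bom=\bc\bc^T\bX$ with $\bc\ne\bs0$ gives $\mu=0$. So the linear system has a unique solution $(\bU,\mu)$, which depends continuously on $\bY$.

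The derivation of \eqref{splitenergy} did not use the form of $\bn^{m+1/2}$, so it applies to this solution. It yields $[\bU]^2\le W^m/(\lambda S)\le1/(16Q^2)$. Thus $\bY\mapsto\bU$ maps $\mathbb B$ continuously into itself, and it has a fixed point by Brouwer's theorem. At a fixed point $\bnu=\bn^{m+1/2}$, so $(\bU,\mu)$ solves \eqref{split}. \qed

\section{A counterexample for the symmetrized SP-PFEM}

We now prove Theorem \ref{thm:sharp}. It is known that reversing an edge with normal $\bn_0$ violates the local estimate for $\bZ_k$ \cite{BL25,LYZ}. We must make the scheme perform this reversal while the rest of the curve dissipates almost no energy. To do so, we insert a short edge at a suitable corner of a triangle that is stationary in the limit $k\to\infty$. In this limit the edges move parallel to themselves, as in crystalline surface diffusion \cite{CRCT}.

\subsection{The quadrilateral}
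The continuous function $\bs v\mapsto\gamma(\bs v-\bn_0)-\gamma(\bs v)$ equals $\gamma(-\bn_0)>\gamma(\bn_0)$ at $\bs v=\bs0$, and it equals $-\gamma(\bn_0)$ at $\bs v=\bn_0$. On a semicircle joining these points, it takes the value $\gamma(\bn_0)$ at some $\bs v\notin\R\bn_0$. Define $\bs P\in\R^2$ by
\[
\bs P\cdot\bs v=\gamma(\bs v),\qquad\bs P\cdot(\bs v-\bn_0)=\gamma(\bs v-\bn_0).
\]
Subtracting these equations gives
\begin{equation}\label{P}
\bs P\cdot\bn_0=-\gamma(\bn_0).
\end{equation}

Let $\bn_1,\bn_3$ be the unit vectors in the directions of $\bs v$ and $\bs v-\bn_0$, in an order fixed below, and let $\bn_2=-(\bn_1+\bn_3)/|\bn_1+\bn_3|$. In this section we write $\gamma_j=\gamma(\bn_j)$ and $\be_j=-J\bn_j$ for $j=0,\dots,3$, with indices modulo $4$. The set
\[
\Delta=\{\bp\in\R^2:\bp\cdot\bn_j\le\gamma_j,\ j=1,2,3\}
\]
is a triangle with the origin in its interior, and its sides $1$ and $3$ meet at $\bs P$. We order $\bn_1,\bn_3$ so that the sides $1,2,3$ follow each other clockwise. The vertices are then $\bs P,\bX_1,\bX_2$, where $\bX_j$ is the end point of side $j$.

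Since $\bn_0=\bs v-(\bs v-\bn_0)$, we have $\be_0=\alpha_1\be_1+\alpha_3\be_3$ with $\alpha_1\alpha_3<0$. For small $\varepsilon$, put
\[
\bX_0=\bs P+\varepsilon\alpha_1\be_1,\qquad\bX_3=\bs P-\varepsilon\alpha_3\be_3 .
\]
Then $\bX_j-\bX_{j-1}=\ell_j\be_j$, where $\ell_0=\varepsilon$ and the lengths $\ell_1,\ell_2,\ell_3>0$ are affine in $\varepsilon$.

For small $\varepsilon>0$, the quadrilateral $\bX^0$ with these vertices is regular. It is also simple. Indeed, adjacent edges are not parallel, and edge $0$ stays away from edge $2$. The lines through edges $1$ and $3$ meet only at $\bs P$, and only one of these two edges contains $\bs P$ because $\alpha_1\alpha_3<0$.

\subsection{A solution that reverses the short edge}
In the basis $(\be_j,\bn_j)$,
\[
\bZ_k(\bn_j)=\begin{pmatrix}\gamma_j&-\bxi(\bn_j)\cdot\be_j\\-\bxi(\bn_j)\cdot\be_j&k(\bn_j)-\gamma_j\end{pmatrix}.
\]
Hence $C_j=\bZ_k(\bn_j)^{-1}$ exists for large $k(\bn_j)$, and
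\begin{equation}\label{Clim}
C_j\to C_j^\infty:=\be_j\be_j^T/\gamma_j\qquad\text{as }k(\bn_j)\to\infty .
\end{equation}
Let $\bU_j,\mu_j$ be the nodal values of $\bU,\mu^1$. Let $\bF_j,g_j$ be the values of $\bZ_k\partial_s\bX^1,\partial_s\mu^1$ on edge $j$. Testing \eqref{split1} and \eqref{BJL} with the nodal basis shows that the scheme is equivalent to
\begin{subequations}\label{nodal}
\begin{align}
\bU_j-\bU_{j-1}&=\ell_j(C_j\bF_j-\be_j),\label{n1}\\
\mu_j-\mu_{j-1}&=\ell_jg_j,\label{n2}\\
\bF_j-\bF_{j+1}&=\mu_j\bnu_j,\label{n3}\\
\bU_j\cdot\bnu_j&=\tau(g_{j+1}-g_j),\label{n4}
\end{align}
\end{subequations}
where
\[
\bnu_j=\tfrac12J(\bX_{j+1}-\bX_{j-1})+\tfrac14J(\bU_{j+1}-\bU_{j-1}).
\]
These are $24$ polynomial equations in $24$ unknowns. We regard $\varepsilon$ and the matrices $C=(C_j)$ as free parameters. The equations make sense also at $\varepsilon=0$ and $C=C^\infty$.

\begin{lemma}[a nonsingular solution]\label{lem:ift}
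For $\varepsilon=0$ and $C=C^\infty$, the system \eqref{nodal} has the solution
\[
\bU_j=\bs0,\qquad\mu_j=1,\qquad g_j=0,\qquad\bF_j=-\tfrac12J(\bX_j+\bX_{j-1}).
\]
It satisfies $\bF_j\cdot\be_j=\gamma_j$ for $j=1,2,3$ and $\bF_0\cdot\be_0=-\gamma_0$. The Jacobian of \eqref{nodal} with respect to the unknowns is invertible there.
\end{lemma}
\begin{proof}
We have $\bF_j\cdot\be_j=\frac12(\bX_j+\bX_{j-1})\cdot\bn_j$. This equals $\gamma_j$ for $j=1,2,3$ by the definition of $\Delta$, and $-\gamma_0$ for $j=0$ by \eqref{P}. Since $\ell_0=0$, equation \eqref{n1} holds. The other three equations are immediate.

Let $(\dot\bU_j,\dot\bF_j,\dot\mu_j,\dot g_j)$ be in the kernel of the Jacobian. By \eqref{n1},
\[
\dot\bU_j-\dot\bU_{j-1}=\frac{\dot\bF_j\cdot\be_j}{\gamma_j}\,\ell_j\be_j .
\]
These four vectors sum to zero. Up to a factor, the only linear relation among $\ell_1\be_1,\ell_2\be_2,\ell_3\be_3$ is that their sum vanishes. So there are $a\in\R$ and $\bc\in\R^2$ such that $\dot\bF_j\cdot\be_j=a\gamma_j$ for $j=1,2,3$, and $\dot\bU_j=a\bX_j+\bc$ for all $j$.

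The linearization of \eqref{n4} is
\begin{equation}\label{lin4}
\dot\bU_j\cdot\bnu_j=\tau(\dot g_{j+1}-\dot g_j).
\end{equation}
We have $\sum_j\bnu_j=\bs0$ and $\sum_j\bX_j\cdot\bnu_j=2|\Delta|$, so summing \eqref{lin4} gives $a=0$. Thus $\dot\bU_j=\bc$, the vectors $\bnu_j$ do not vary, and \eqref{n3} gives
\begin{equation}\label{lin3}
\dot\bF_j-\dot\bF_{j+1}=\dot\mu_j\bnu_j .
\end{equation}
In particular $\sum_j\dot\mu_j\bnu_j=\bs0$. Multiply \eqref{lin4} by $\dot\mu_j$, sum over $j$, and use $\dot\mu_j-\dot\mu_{j-1}=\ell_j\dot g_j$. This gives $\sum_j\ell_j\dot g_j^2=0$. Hence $\dot g_1=\dot g_2=\dot g_3=0$, and all $\dot\mu_j$ equal one number $\dot\mu$.

The vectors $\bnu_1=\frac12J(\bX_2-\bs P)$ and $\bnu_2=\frac12J(\bs P-\bX_1)$ are linearly independent. So \eqref{lin4} for $j=1,2$ gives $\bc=\bs0$, and then \eqref{lin4} for $j=0$ gives $\dot g_0=0$. Finally, \eqref{lin3} shows that $\dot\bF_j=\dot\mu\bF_j+\bs f$ with a fixed vector $\bs f$. Thus
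\[
0=\dot\bF_j\cdot\be_j=\dot\mu\gamma_j+\bs f\cdot\be_j,\qquad j=1,2,3 .
\]
Summing with the weights $\ell_j$ gives $\dot\mu=0$, and then $\bs f=\bs0$. The kernel is therefore trivial.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
By Lemma \ref{lem:ift} and the implicit function theorem, \eqref{nodal} has a solution that depends smoothly on $(\varepsilon,C)$ near $(0,C^\infty)$. For $\varepsilon>0$, the new edges are $\ell_jC_j\bF_j$, and so
\begin{equation}\label{dW}
W^1-W^0=\sum_{j=0}^3\ell_j\big(\gamma(JC_j\bF_j)-\gamma_j\big).
\end{equation}

First let $C=C^\infty$. Then $C_j\bF_j=t_j\be_j$ with $t_j=\bF_j\cdot\be_j/\gamma_j$. By Lemma \ref{lem:ift},
\[
t_0=-1+O(\varepsilon),\qquad t_1,t_2,t_3=1+O(\varepsilon),\qquad g_j=O(\varepsilon).
\]
Using \eqref{nodal} and summing by parts twice, we find
\[
\sum_j\ell_j\gamma_jt_j(t_j-1)=\sum_j\bF_j\cdot(\bU_j-\bU_{j-1})=\sum_j\mu_j\bnu_j\cdot\bU_j=-\tau\sum_j\ell_jg_j^2=O(\varepsilon^2).
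\]
The term $j=0$ on the left is $2\gamma_0\varepsilon+O(\varepsilon^2)$. For $j=1,2,3$ we have $t_j(t_j-1)=t_j-1+O(\varepsilon^2)$. Hence
\[
\sum_{j=1}^3\ell_j\gamma_j(t_j-1)=-2\gamma_0\varepsilon+O(\varepsilon^2).
\]
Since $t_0<0$, formula \eqref{dW} becomes
\begin{align*}
W^1-W^0&=\varepsilon\big(|t_0|\gamma(-\bn_0)-\gamma_0\big)+\sum_{j=1}^3\ell_j\gamma_j(t_j-1)\\
&=\varepsilon\big(\gamma(-\bn_0)-3\gamma(\bn_0)\big)+O(\varepsilon^2).
\end{align*}

Fix $\varepsilon>0$ so small that this is positive and all $t_j$ are nonzero. By continuity, for all $C$ near $C^\infty$ the quantity \eqref{dW} remains positive and the new edges remain nonzero. By \eqref{Clim}, there is a constant $K$ such that this applies to $C_j=\bZ_k(\bn_j)^{-1}$ whenever all four values $k(\bn_j)$ are at least $K$. The area is conserved by \eqref{split1}, so $\bX^1$ is regular. This proves the first assertion.

If \eqref{three} fails and $k_*$ is any function, then $k=\max\{k_*,K\}$ gives an increase of the energy. Conversely, if $\gamma$ is $C^2$ and satisfies \eqref{three}, then the scheme is unconditionally energy-stable for all sufficiently large $k$ by \cite[Theorem 3.1]{LYZ}. \qed

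\begin{remark}
The counterexample uses $\bZ_k$ only through \eqref{Clim}. It therefore applies equally to every matrix $\gamma I_2-\bn\bxi^T+\alpha\bxi\bn^T+k\bn\bn^T$, $\alpha\in\R$, of the family studied in \cite{BLYZ}. This includes the schemes of \cite{BL24,ZLY}.
\end{remark}

\section{Conclusions}

For smooth energies, the condition $\gamma(-\bn)\le3\gamma(\bn)$ describes exactly when the symmetrized SP-PFEM is unconditionally energy-stable for all large stabilizing functions. The restriction comes from the time discretization: it disappears, for curves and for surfaces, once the odd part of $\gamma$ is treated explicitly. The rescaled SP-PFEM also removes the smoothness assumption and the need to assume that a discrete solution exists. It is structure-preserving for every positive Lipschitz energy, and it needs only one linear system per step for every $C^2$ energy.

We have proved no error estimates and report no computations. In particular, the effect of $\lambda$ on the accuracy and on the distribution of the vertices remains to be studied, and our threshold for $\lambda$ grows with the isoperimetric ratio. We also leave open whether \eqref{split} is always solvable with $\lambda=0$, and whether some specially chosen moderate $k$ can make \eqref{BJL} stable when \eqref{three} fails.

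\appendix
\section{Convex majorants of Lipschitz surface energies}

We complete the proof of Lemma \ref{lem:major}. Fix $\bn$, and let
\[
\gamma^\circ(\bs z)=\limsup_{\bp\to\bn,\ t\downarrow0}\frac{\gamma(\bp+t\bs z)-\gamma(\bp)}t
\]
be Clarke's directional derivative. It is convex, positively homogeneous and $L$-Lipschitz, and it is the support function of $\partial\gamma(\bn)$ \cite[Section 2.1]{Clarke}. For $t>0$, put
\[
\eta(t)=\sup_{0<|\bs z|\le t}\frac{\max\{\gamma(\bn+\bs z)-\gamma(\bn)-\gamma^\circ(\bs z),\,0\}}{|\bs z|}.
\]
The function $\eta$ is nondecreasing and bounded by $2L$.

We claim that $\eta(t)\to0$ as $t\downarrow0$. Otherwise there are $c>0$, $t_i\downarrow0$ and unit vectors $\bs v_i\to\bs v$ with
\[
\frac{\gamma(\bn+t_i\bs v_i)-\gamma(\bn)}{t_i}\ge\gamma^\circ(\bs v_i)+c .
\]
As $\gamma$ and $\gamma^\circ$ are Lipschitz, we may replace $\bs v_i$ by $\bs v$ with an error that tends to zero. This contradicts the definition of $\gamma^\circ(\bs v)$.

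Now define
\[
\Phi_\bn(\bn+\bs z)=\gamma(\bn)+\gamma^\circ(\bs z)+\int_0^{2|\bs z|}\eta(t)\,dt .
\]
The integral is a convex nondecreasing function of $|\bs z|$, so $\Phi_\bn$ is convex. It is at least $|\bs z|\,\eta(|\bs z|)$, so $\Phi_\bn\ge\gamma$. It is $o(|\bs z|)$ as $\bs z\to\bs0$, so $\Phi_\bn(\bn)=\gamma(\bn)$ and the directional derivative of $\Phi_\bn$ at $\bn$ is $\gamma^\circ$. Hence $\partial\Phi_\bn(\bn)=\partial\gamma(\bn)$, and \eqref{majorant} holds. \qed

\begin{thebibliography}{99}

\bibitem{Banach} {\sc S.~Banach}, {\em \"Uber homogene Polynome in $(L^2)$}, Studia Math., 7 (1938), pp.~36--44.

\bibitem{BJL} {\sc W.~Bao, W.~Jiang, and Y.~Li}, {\em A symmetrized parametric finite element method for anisotropic surface diffusion of closed curves}, SIAM J. Numer. Anal., 61 (2023), pp.~617--641; arXiv:2112.00508.

\bibitem{BL23} {\sc W.~Bao and Y.~Li}, {\em A symmetrized parametric finite element method for anisotropic surface diffusion in 3D}, arXiv:2206.01883.

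\bibitem{BL24} {\sc W.~Bao and Y.~Li}, {\em A structure-preserving parametric finite element method for geometric flows with anisotropic surface energy}, Numer. Math., 156 (2024), pp.~609--639.

\bibitem{BL25} {\sc W.~Bao and Y.~Li}, {\em A unified structure-preserving parametric finite element method for anisotropic surface diffusion}, Math. Comp., 94 (2025); arXiv:2401.00207.

\bibitem{BLW} {\sc W.~Bao, Y.~Li, and D.~Wang}, {\em Arbitrarily high-order structure-preserving parametric finite element methods for geometric PDEs via local pullback flow maps}, arXiv:2610.04389.

\bibitem{BLYZ} {\sc W.~Bao, Y.~Li, W.~Ying, and Y.~Zhang}, {\em A structure-preserving parametric approximation for anisotropic geometric flows via an $\alpha$-surface energy matrix}, arXiv:2512.24875.

\bibitem{BZ} {\sc W.~Bao and Q.~Zhao}, {\em A structure-preserving parametric finite element method for surface diffusion}, SIAM J. Numer. Anal., 59 (2021), pp.~2775--2799.

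\bibitem{BGN07} {\sc J.~W. Barrett, H.~Garcke, and R.~N\"urnberg}, {\em A parametric finite element method for fourth order geometric evolution equations}, J. Comput. Phys., 222 (2007), pp.~441--467.

\bibitem{BGN08a} {\sc J.~W. Barrett, H.~Garcke, and R.~N\"urnberg}, {\em Numerical approximation of anisotropic geometric evolution equations in the plane}, IMA J. Numer. Anal., 28 (2008), pp.~292--330.

\bibitem{BGN08b} {\sc J.~W. Barrett, H.~Garcke, and R.~N\"urnberg}, {\em A variational formulation of anisotropic geometric evolution equations in higher dimensions}, Numer. Math., 109 (2008), pp.~1--44.

\bibitem{CT} {\sc J.~W. Cahn and J.~E. Taylor}, {\em Surface motion by surface diffusion}, Acta Metall. Mater., 42 (1994), pp.~1045--1063.

\bibitem{CRCT} {\sc W.~C. Carter, A.~R. Roosen, J.~W. Cahn, and J.~E. Taylor}, {\em Shape evolution by surface diffusion and surface attachment limited kinetics on completely faceted surfaces}, Acta Metall. Mater., 43 (1995), pp.~4309--4323.

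\bibitem{Clarke} {\sc F.~H. Clarke}, {\em Optimization and Nonsmooth Analysis}, Wiley, New York, 1983.

\bibitem{DDE} {\sc K.~Deckelnick, G.~Dziuk, and C.~M. Elliott}, {\em Fully discrete finite element approximation for anisotropic surface diffusion of graphs}, SIAM J. Numer. Anal., 43 (2005), pp.~1112--1138.

\bibitem{DMSB} {\sc M.~Desbrun, M.~Meyer, P.~Schr\"oder, and A.~H. Barr}, {\em Implicit fairing of irregular meshes using diffusion and curvature flow}, in Proceedings of SIGGRAPH '99, 1999, pp.~317--324.

\bibitem{FF} {\sc H.~Federer and W.~H. Fleming}, {\em Normal and integral currents}, Ann. of Math. (2), 72 (1960), pp.~458--520.

\bibitem{GJSZ} {\sc H.~Garcke, W.~Jiang, C.~Su, and G.~Zhang}, {\em Structure-preserving parametric finite element method for surface diffusion based on Lagrange multiplier approaches}, SIAM J. Sci. Comput., 47 (2025), pp.~A1983--A2011.

\bibitem{JL} {\sc W.~Jiang and B.~Li}, {\em A perimeter-decreasing and area-conserving algorithm for surface diffusion flow of curves}, J. Comput. Phys., 443 (2021), 110531.

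\bibitem{JSZ} {\sc W.~Jiang, C.~Su, and G.~Zhang}, {\em A minimizing-movement framework for parametric finite element approximation of anisotropic curve shortening flows}, arXiv:2610.36753.

\bibitem{LYZ} {\sc Y.~Li, W.~Ying, and Y.~Zhang}, {\em A structure-preserving parametric finite element method with optimal energy stability condition for anisotropic surface diffusion}, arXiv:2501.16660.

\bibitem{Mullins} {\sc W.~W. Mullins}, {\em Theory of thermal grooving}, J. Appl. Phys., 28 (1957), pp.~333--339.

\bibitem{Rock} {\sc R.~T. Rockafellar}, {\em Convex Analysis}, Princeton University Press, Princeton, 1970.

\bibitem{Wente} {\sc H.~C. Wente}, {\em An existence theorem for surfaces of constant mean curvature}, J. Math. Anal. Appl., 26 (1969), pp.~318--344.

\bibitem{ZAF} {\sc G.~Zhang, B.~D. Andrews, and P.~E. Farrell}, {\em Arbitrary-order structure-preserving discretizations for geometric curvature flows}, arXiv:2605.20371.

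\bibitem{ZLY} {\sc Y.~Zhang, Y.~Li, and W.~Ying}, {\em A stabilized parametric finite element method for surface diffusion with an arbitrary surface energy}, arXiv:2404.02083.

\end{thebibliography}
\end{document}
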